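\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\fry}{\mathfrak{y}}
\newcommand{\frY}{\mathfrak{Y}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\lcm}{\mathrm{lcm}}

\begin{document}

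\title[Rational points on Drinfeld--Stuhler varieties]{A short proof of a criterion for the non-existence of rational points on Drinfeld--Stuhler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a central division algebra of dimension $d^2$ over $F=\bF_q(t)$, split at $\infty$ and with all non-zero local invariants equal to $1/d$. Arai, Hattori, Kondo and Papikian found a criterion for the Drinfeld--Stuhler variety $X^D$ to have no point over an extension $K/F$ of degree $d$. We give a short proof of their criterion, which also removes the hypothesis that $K$ splits $D$. For $d=2$ we show that its computational hypothesis can be replaced by an inequality of degrees. As an application, for every odd $q$ we obtain, without a computer, a curve $X^D$ violating the Hasse principle over infinitely many quadratic extensions of $F$.
\end{abstract}

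\maketitle
\tableofcontents

\section{Introduction}

Fix a power $q$ of a prime $p$, and put $A=\bF_q[t]$ and $F=\bF_q(t)$. The pole of $t$ is denoted by $\infty$. Every other place of $F$ is identified with a monic irreducible polynomial $\frp\in A$, and we write $\bF_\frp=A/(\frp)$ and $|\frp|=|\bF_\frp|$. Throughout, $D$ is a central division $F$-algebra of dimension $d^2$ with $d\geq 2$, and $\cR$ is its set of ramified places. We assume that $\infty\notin\cR$ and that $D$ has invariant $1/d$ at each place in $\cR$.

The Drinfeld--Stuhler variety $X^D$ is the coarse moduli scheme over $F$ of the $\sD$-elliptic sheaves of Laumon--Rapoport--Stuhler \cite{LRS}. For $d=2$ it plays the role of a Shimura curve. Jordan \cite{Jordan} gave conditions under which a Shimura curve has no point over a given quadratic field, and Arai--Hattori--Kondo--Papikian \cite{AHKP} proved an analogue for $X^D$ and all $d$. Our objective is to give a simpler proof of their theorem.

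Its statement involves the integers
\[
l=\lcm(q-1,q^2-1,\ldots,q^d-1),\qquad n=\frac{l^2d^2}{\gcd(d^2,q^2-1)}.
\]
As $q^2-1$ divides $l$, the integer $n$ is a multiple of $dl$. Let $\bar F$ be an algebraic closure of $F$. For a place $\fry\neq\infty$, let $\cW(\fry)$ be the set of $\pi\in\bar F$, integral over $A$, such that $F(\pi)$ has degree $d$ over $F$ and a single place above $\infty$, and $N_{F(\pi)/F}(\pi)\in\bF_q^\times\fry$. Let $\cP(\fry)$ be the set of primes of $A$ which divide a non-zero element of the form
\[
N_{F(\pi)/F}(\pi^{dn}-\fry^n),\qquad \pi\in\cW(\fry).
\]
These are the finite sets of \cite[\S8.2]{AHKP}.

\begin{thm}[proved in \S\ref{SubsecCriterion}]\label{ThmMain}
Let $K/F$ be a field extension of degree $d$ and let $\fry\notin\cR\cup\{\infty\}$ be a place of $F$. Suppose that
\begin{itemize}
\item[(a)] $\fry$ is totally ramified in $K$,
\item[(b)] some $\frp\in\cR$ lies outside $\cP(\fry)$,
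\item[(c)] none of the fields $F(\sqrt[d]{\mu\fry})$ with $\mu\in\bF_q^\times$ splits $D$.
\end{itemize}
Then $X^D(K)=\emptyset$.
\end{thm}

This is \cite[Theorem 1.1]{AHKP} with the hypothesis $D\otimes_FK\simeq M_d(K)$ removed. We allow $p$ to divide $d$, and $K/F$ to be inseparable. For curves, the same argument gives a version which needs no computation of $\cP(\fry)$.

\begin{thm}[proved in \S\ref{SubsecCurves}]\label{ThmCurves}
For $d=2$, Theorem \ref{ThmMain} remains true when \textup{(b)} is replaced by the condition that $\deg(\frp)>\deg(\fry)$ for some $\frp\in\cR$.
\end{thm}

In \cite[Theorem 1.2]{AHKP} the criterion is applied to six quaternion algebras, to produce counterexamples to the Hasse principle. We recover the absence of global points in these examples by hand (Example \ref{ExSix}). The existence of local points in them is independent of the criterion. It is checked by computer in \cite[\S9]{AHKP}, and we do not reprove it. Instead we give, for every odd $q$, counterexamples in which both the global and the local assertion are verified by hand (Theorem \ref{ThmHasse}).

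We now describe the proof of Theorem \ref{ThmMain}. As in \cite{AHKP} and its precursor \cite{AKP}, the plan is that of Mazur \cite{Mazur} and Jordan \cite{Jordan}: a rational point gives a Galois character, and the reciprocity law forces a congruence modulo $\frp$ on a Frobenius polynomial at $\fry$. In \cite{AHKP} the preparation for this occupies \S\S3--7. Three changes shorten it.

First, we do not descend a $\sD$-elliptic sheaf to $K$. We lift the rational point to a geometric point of the fine moduli scheme $Y$ of level $\frp$, and read off the character from its Galois conjugates. For Shimura curves, characters were attached to points of the coarse moduli space by Skorobogatov \cite{Skoro} and by Rotger--de Vera-Piquero \cite{RdVP}, and the latter removed Jordan's splitting hypothesis in this way. See also \cite{Matsuda}.

Second, all the local information comes from a single statement, Proposition \ref{PropFrob}, on points of $Y$ which a power of Frobenius fixes up to a change of level structure. It handles automorphisms, inertia groups, the places above $\infty$ and the Frobenius element at $\fry$ together. Its proof is linear algebra. We need neither the structure theory of endomorphism algebras over finite fields nor a bound on the extension over which good reduction is attained. Twisted Frobenius endomorphisms like the one used there are familiar from point counting, as in \cite{Kottwitz}. The idea of controlling the character at $\infty$ by a critical index comes from \cite[\S7.3]{AHKP}.

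Third, we never compute the character at $\frp$, which is done in \cite{AHKP} with determinants of $t$-motives and the Carlitz module. We apply the reciprocity law to $\fry^{|\frp|-1}$ rather than to $\fry$. This element is a principal unit above $\frp$, so these places contribute nothing. The information lost is recovered from the constant term of the Frobenius polynomial. The last step, from the congruence to the contradiction, follows \cite[\S8.2]{AHKP}.

Besides class field theory and standard algebra, the proof uses only the existence and properness of the moduli scheme (Theorem \ref{ThmProper}), which is also an input of \cite{AHKP}. It uses no result proved in \cite{AHKP} or \cite{AKP}.

In \S\ref{SecDEll} we fix notation and state the properness theorem. In \S\ref{SecFrob} we prove the statement on fixed points. Theorem \ref{ThmMain} is proved in \S\ref{SecGlobal}, and \S\ref{SecHasse} contains the applications to curves.

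\section{$\sD$-elliptic sheaves and their moduli}\label{SecDEll}

\subsection{$\sD$-elliptic sheaves over algebraically closed fields}\label{SubsecDef}

Let $X=\mathbb{P}^1_{\bF_q}$. Let $\sD$ be a maximal $\cO_X$-order in $D$, with ring of sections $\cO_D$ over $X\setminus\{\infty\}$ and completed stalk $\sD_\infty$ at $\infty$. Unadorned tensor products are over $\bF_q$. We use $\sD$-elliptic sheaves in the sense of \cite[Definition 2.1]{AHKP}, which combines the definitions of \cite{LRS,Hau,BS}.

Let $k\supseteq\bF_q$ be an algebraically closed field and let $\sigma$ be its $q$-th power map. A $\sD$-elliptic sheaf over $k$ is an increasing chain $(\cE_i)_{i\in\mathbb{Z}}$ of vector bundles of rank $d^2$ on $X\otimes k$ with a right $\sD$-action, together with compatible $\sD$-linear injections $t_i:(1\otimes\sigma)^*\cE_i\to\cE_{i+1}$. One requires that $\cE_{i+d}=\cE_i(\infty)$, that $\cE_{i+1}/\cE_i$ and $\Coker(t_i)$ have length $d$, and that all the $\Coker(t_i)$ are supported at one point $z\in X(k)$, called the zero. The remaining conditions of the definition matter to us only through Theorem \ref{ThmProper}.

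Write $A\otimes k=k[t]$, and extend $\sigma$ to $k(t)$ and $k((1/t))$ by acting on coefficients. Put
\[
P=H^0((X\setminus\{\infty\})\otimes k,\cE_0),\quad V=P\otimes_{k[t]}k(t),\quad V_\infty=P\otimes_{k[t]}k((1/t)),
\]
and let $L_i\subseteq V_\infty$ be the completed stalk of $\cE_i$ at $\infty$. Thus $P$ is free of rank $d^2$ over $k[t]$, and $L_i$ is a $k[[1/t]]$-lattice. The maps $t_i$ induce a $\sigma$-semilinear bijection $\tau$ of $V$, and of $V_\infty$, which commutes with $D$. The definition gives the following properties.
\begin{itemize}
\item[(E1)] We have $\tau P\subseteq P$. If $z\neq\infty$, then $P/\tau P$ has length $d$ and is supported at $t=z$.
\item[(E2)] We have $L_i+\tau L_i\subseteq L_{i+1}$ and $L_{i+d}=tL_i$. For each $i$, the equality $\tau L_i=L_{i+1}$ holds if and only if $z\neq\infty$.
\item[(E3)] The quotient $L_{i+1}/L_i$ has dimension $d$ over $k$. Hence it is a simple module over $(\sD_\infty/t^{-1}\sD_\infty)\otimes k\simeq M_d(k)$.
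\end{itemize}

\subsection{Level $\frp$ structures and properness}\label{SubsecLevel}

Fix $\frp\in\cR$ and put $B=\cO_D/\frp\cO_D$. Since $D\otimes_FF_\frp$ is a division algebra, $B$ is a local $\bF_\frp$-algebra of dimension $d^2$ whose residue field $\bF$ has degree $d$ over $\bF_\frp$ \cite[\S14]{Rei}. We write $\bar\gamma$ for the image of $\gamma\in B$ in $\bF$. For $\lambda\in\bF$, we denote by
\[
\chi_\lambda(T)=\prod_{i=0}^{d-1}\bigl(T-\lambda^{|\frp|^i}\bigr)\in\bF_\frp[T]
\]
the characteristic polynomial of $\lambda$ on the $\bF_\frp$-vector space $\bF$.

Suppose that $z$ does not lie over $\frp$. A level $\frp$ structure is then a $\tau$-fixed element $e\in P/\frp P$ which is a basis of this right $B\otimes k$-module. Such elements exist, and they form a torsor under $B^\times$, acting by $e\mapsto e\gamma$ \cite[Lemma 2.6]{LRS}.

\begin{thm}[Laumon--Rapoport--Stuhler, Hausberger, Blum--Stuhler]\label{ThmProper}
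The $\sD$-elliptic sheaves with level $\frp$ structure have a fine moduli scheme $Y$ over $\bF_q$, and the morphism $Y\to X\setminus\{\frp\}$ given by the zero is proper.
\end{thm}

The assertion is local on $X\setminus\{\frp\}$. It is \cite[Corollary 6.2]{LRS} away from $\cR\cup\{\infty\}$, \cite[Th\'eor\`eme 6.4]{Hau} near a place of $\cR$, and \cite[Theorems 4.4.8 and 4.4.9]{BS} near $\infty$; compare \cite[\S2.2]{AHKP}.

The group $B^\times$ acts on $Y$ from the right. The group $\Aut(k/\bF_q)$ acts from the left on the set $Y(k)$ of $k$-points over $\bF_q$ by base change, and the two actions commute. If $Y_F$ denotes the generic fiber of $Y$, then forgetting the level structure gives an $\Aut(\bar F/F)$-equivariant bijection
\begin{equation}\label{EqnCoarse}
Y_F(\bar F)/B^\times\simeq X^D(\bar F).
\end{equation}

\section{Twisted Frobenius endomorphisms}\label{SecFrob}

\subsection{Lattices at infinity}

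We keep the notation of \S\ref{SubsecDef}. Both parts of the next lemma are known. The first is the lemma of the critical index \cite[Lemma 3.3.1]{BS}, and for the second compare \cite[\S9]{LRS}. We include direct proofs.

\begin{lem}\label{LemInfty}
\begin{enumerate}
\item If $z=\infty$, then $\tau L_i\subseteq L_i$ for some $i$.
\item If $z\neq\infty$, then $0$ and $V_\infty$ are the only $k((1/t))$-subspaces of $V_\infty$ which are stable under $\tau$ and $D$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If not, then (E2) and (E3) give $L_{i+1}=L_i+\tau L_i$ for all $i$. It follows that
\[
L_d=L_0+\tau L_{d-1}=t^{-1}L_d+\tau L_{d-1}.
\]
Nakayama's lemma gives $L_d=\tau L_{d-1}$, contrary to (E2).

(2) Let $W$ be such a subspace and put $W_i=W\cap L_i$. Comparing dimensions, we have $\tau W=W$, and so $\tau W_i=W_{i+1}$ by (E2). Hence all the quotients $W_{i+1}/W_i$ have the same dimension over $k$, and by (E3) it is $0$ or $d$. Therefore $\dim W=\dim_k(tW_0/W_0)=\dim_k(W_d/W_0)$ is $0$ or $d^2$.
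\end{proof}

\subsection{Reduced characteristic polynomial at a fixed point}

\begin{prop}\label{PropFrob}
Let $y\in Y(k)$ have zero $z$, and suppose that $(\sigma^my)\gamma=y$ for an integer $m\geq0$ and an element $\gamma\in B^\times$.
\begin{enumerate}
\item If $m=0$ or $z=\infty$, then $\bar\gamma^{\,l}=1$.
\item Suppose that $z$ lies over a place $\fry\notin\cR\cup\{\infty\}$ and that $m=\deg(\fry)$. Then there exists $\pi\in\cW(\fry)$ such that $F(\pi)$ splits $D$ and the minimal polynomial of $\pi$ reduces to $\chi_{\bar\gamma}$ modulo $\frp$.
\end{enumerate}
\end{prop}
\begin{proof}
Represent $y$ by a $\sD$-elliptic sheaf with level structure $e$. The hypothesis provides a $\sigma^m$-semilinear bijection $s$ of $V$, and of $V_\infty$, which commutes with $\tau$ and $D$ and satisfies $sP=P$, $sL_i=L_i$ and $s(e\gamma)=e$. Put
\[
u=s^{-1}\tau^m.
\]
This map is $k(t)$-linear and commutes with $\tau$ and $D$. Moreover, $uP=\tau^mP\subseteq P$ and $u(e)=e\gamma$.

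The module $V$ over the central simple algebra $D\otimes_Fk(t)$ has dimension $d^2$, so it is free of rank one. Thus $u$ is the left multiplication by an element of this algebra. The reduced characteristic polynomial $f\in k(t)[T]$ of that element is monic of degree $d$ and satisfies
\[
\det(T-u\mid V)=f(T)^d.
\]
Since $u$ commutes with the $\sigma$-semilinear bijection $\tau$, the polynomial $f^d$ is fixed by $\sigma$, and hence so is $f$. Since $uP\subseteq P$, the roots of $f$ are integral over $k[t]$. Therefore $f\in A[T]$.

On $P/\frp P\simeq B\otimes k$, the map $u$ is the left multiplication by $\gamma$. The left $B$-module $B$ has $d$ composition factors, each isomorphic to $\bF$. So $f^d\equiv\chi_{\bar\gamma}^d\bmod\frp$, that is,
\begin{equation}\label{EqnCong}
f\equiv\chi_{\bar\gamma}\bmod\frp.
\end{equation}

(1) The map $u$ sends some $L_i$ into itself. This is clear for $m=0$, and it follows from Lemma \ref{LemInfty} (1) for $z=\infty$. Thus the coefficients of $f$ are integral at $\infty$ as well, so they lie in $\bF_q$. By (\ref{EqnCong}), the non-zero element $\bar\gamma$ has degree at most $d$ over $\bF_q$. Hence $\bar\gamma^{\,l}=1$.

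(2) By (E1), the module $\tau^jP/\tau^{j+1}P$ has length $d$ and is supported at $t=z^{q^j}$. As $uP=\tau^mP$, the determinant of $u$ equals $\prod_{j=0}^{m-1}(t-z^{q^j})^d=\fry^d$ up to a non-zero constant. Hence
\begin{equation}\label{EqnConst}
f(0)\in\bF_q^\times\fry.
\end{equation}

Next we recall the Tate module at a place $w\in\cR$. Since $w\neq\fry$, the map $\tau$ is bijective on the finite-dimensional $k$-vector space $P/w^jP$. By Lang's theorem, its set of fixed points $M_j$ satisfies $M_j\otimes k=P/w^jP$. So $M_j$ is free of rank $d^2$ over $A/(w^j)$, and $M_{j+1}/w^jM_{j+1}=M_j$. Then $V_w=(\varprojlim_jM_j)[1/w]$ is an $F_w$-vector space of dimension $d^2$, on which $u$ acts with characteristic polynomial $f^d$. It has dimension one over the division algebra $D\otimes_FF_w$, so it has no non-zero proper $D$-stable subspace.

Now let $w\in\cR\cup\{\infty\}$, and suppose that $f=f_1f_2$ with coprime non-constant $f_1,f_2\in F_w[T]$. Then the kernel of $f_1(u)^d$ is a non-zero proper subspace of $V_w$. It is stable under $D$, and for $w=\infty$ also under $\tau$. This contradicts the preceding paragraph or Lemma \ref{LemInfty} (2). Thus $f$ is a power of an irreducible polynomial over $F_w$.

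In particular $f$ is a power of a monic irreducible polynomial in $A[T]$, and (\ref{EqnConst}) shows that $f$ is itself irreducible. Let $\pi\in\bar F$ be a root. For $w\in\cR\cup\{\infty\}$, the ring $F(\pi)\otimes_FF_w=F_w[T]/(f)$ is local. As for any finite extension of global fields, separable or not, this ring is the product of the completions of $F(\pi)$ above $w$. So there is a single place above $w$, and its local degree is $d$. For $w=\infty$, this and (\ref{EqnConst}) give $\pi\in\cW(\fry)$. For $w\in\cR$, it shows that all the local invariants of $D\otimes_FF(\pi)$ vanish, so that $F(\pi)$ splits $D$. The last assertion is (\ref{EqnCong}).
\end{proof}

\section{Non-existence of global points}\label{SecGlobal}

\subsection{The character attached to a rational point}

\begin{prop}\label{PropGlobal}
Let $K/F$ be an extension of finite degree $r$ in which a place $\fry\notin\cR\cup\{\infty\}$ is totally ramified, and let $\frp\in\cR$. If $X^D(K)\neq\emptyset$, then there exist $\pi\in\cW(\fry)$ and $\lambda\in\bF^\times$ such that $F(\pi)$ splits $D$, the minimal polynomial of $\pi$ reduces to $\chi_\lambda$ modulo $\frp$, and
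\[
\lambda^{rl}\in\bF_\frp.
\]
\end{prop}
\begin{proof}
Embed $K$ in $\bar F$ and let $G=\Aut(\bar F/K)$, the absolute Galois group of $K$. Lift a point of $X^D(K)$ to $y\in Y_F(\bar F)$. By (\ref{EqnCoarse}), for each $g\in G$ we can choose $\gamma_g\in B^\times$ with
\begin{equation}\label{EqnGamma}
(gy)\gamma_g=y.
\end{equation}
Two choices differ by an element of the stabilizer of $y$. So Proposition \ref{PropFrob} (1), with $k=\bar F$ and $m=0$, shows that
\[
\psi(g)=\bar\gamma_g^{\,l}\in\bF^\times
\]
does not depend on the choice. We may take $\gamma_{gh}=\gamma_h\gamma_g$, and we may take $\gamma_g=1$ on the open subgroup which fixes $y$. Hence $\psi:G\to\bF^\times$ is a continuous character.

Let $v\nmid\frp$ be a place of $K$. Choose a valuation ring $\cO$ of $\bar F$ above $v$, and let $k$ be its residue field, which is algebraically closed. By Theorem \ref{ThmProper}, the point $y$ extends uniquely to a point of $Y(\cO)$. Let $y_v\in Y(k)$ be its reduction; its zero lies over the place of $F$ below $v$. Suppose that $g\in G$ preserves $\cO$ and induces $\sigma^m$ on $k$, with $m\geq0$. By uniqueness, (\ref{EqnGamma}) holds in $Y(\cO)$, and therefore
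\[
(\sigma^my_v)\gamma_g=y_v.
\]
This applies to the inertia group, with $m=0$, and to a Frobenius element $\Fr_v$, with $m$ the degree of $v$ over $\bF_q$. By Proposition \ref{PropFrob} (1), the character $\psi$ is unramified at every $v\nmid\frp$, and $\psi(\Fr_v)=1$ for $v\mid\infty$.

The place $\frY$ of $K$ above $\fry$ has degree $\deg(\fry)$. Put $\lambda=\bar\gamma_{\Fr_\frY}$, so that $\psi(\Fr_\frY)=\lambda^l$. Proposition \ref{PropFrob} (2) provides $\pi$ with the first two properties.

For the third, let $\psi_v:K_v^\times\to\bF^\times$ be the composite of $\psi$ with the local Artin map at $v$, and put $a=\fry^{|\frp|-1}$. If $v\mid\frp$, then $a$ lies in the pro-$p$ group of principal units of $K_v$. As $|\bF^\times|$ is prime to $p$, we get $\psi_v(a)=1$. If $v\nmid\frp$, then $\psi_v(a)=\psi(\Fr_v)^{v(a)}$, which is $1$ unless $v=\frY$. The Artin reciprocity law now reads
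\[
1=\prod_v\psi_v(a)=\psi(\Fr_\frY)^{r(|\frp|-1)}=(\lambda^{rl})^{|\frp|-1}.
\]
Thus $\lambda^{rl}\in\bF_\frp$.
\end{proof}

\subsection{Proof of the criterion}\label{SubsecCriterion}

Let $f=T^d+a_1T^{d-1}+\cdots+a_d\in A[T]$ be the minimal polynomial of an element $\pi\in\cW(\fry)$. As $F(\pi)$ has a single place above $\infty$, all the roots of $f$ have the same absolute value at $\infty$. Hence
\begin{equation}\label{EqnWeil}
a_d\in\bF_q^\times\fry,\qquad \deg(a_i)\leq i\deg(\fry)/d\quad(1\leq i\leq d).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Suppose that $X^D(K)\neq\emptyset$. Take $\frp$ as in (b), take $\pi$ and $\lambda$ from Proposition \ref{PropGlobal} with $r=d$, and let $f$ be as above. Since $dl$ divides $n$, we have $\lambda^n\in\bF_\frp$. Since $q-1$ divides $n$, it follows that
\[
\lambda^{dn}=N_{\bF/\bF_\frp}(\lambda^n)=\bigl((-1)^da_d\bigr)^n=\fry^n\quad\text{in }\bF_\frp.
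\]
So $f$ and $T^{dn}-\fry^n$ have the common root $\lambda$ modulo $\frp$, and $\frp$ divides their resultant $N_{F(\pi)/F}(\pi^{dn}-\fry^n)$. As $\frp\notin\cP(\fry)$, this norm is zero.

Therefore $f$ divides $T^{dn}-\fry^n$ in $A[T]$, which gives $f\equiv T^d\bmod\fry$. By (\ref{EqnWeil}), we obtain $a_1=\cdots=a_{d-1}=0$, so that $f=T^d-\mu\fry$ with $\mu\in\bF_q^\times$. Since $F(\pi)$ splits $D$, this contradicts (c).
\end{proof}

\begin{rmk}
The same proof applies to an extension $K/F$ of any finite degree $r$, if in the definition of $\cP(\fry)$ we replace $n$ by any positive multiple of $rl$.
\end{rmk}

\section{Drinfeld--Stuhler curves and the Hasse principle}\label{SecHasse}

From now on, $d=2$.

\subsection{A criterion in terms of degrees}\label{SubsecCurves}

\begin{proof}[Proof of Theorem \ref{ThmCurves}]
Suppose that $X^D(K)\neq\emptyset$, and let $\frp\in\cR$ satisfy $\deg(\frp)>\deg(\fry)$. Take $\pi$ and $\lambda$ from Proposition \ref{PropGlobal}, and let $T^2+a_1T+a_2$ be the minimal polynomial of $\pi$. Put $\zeta=\lambda^{|\frp|-1}$ and $c=\zeta+\zeta^{-1}$. Since $[\bF:\bF_\frp]=2$, we have $\zeta^{|\frp|}=\zeta^{-1}$, so $c\in\bF_\frp$. Since $l=q^2-1$ and $\zeta^{2l}=1$, we have $\zeta^{q^2}=\pm\zeta$, so $\zeta^{q^4}=\zeta$.

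We claim that $c\in\bF_q$. If $\deg(\frp)$ is odd, this holds because $c\in\bF_\frp$ and $c^{q^4}=c$. If $\deg(\frp)$ is even, then $\zeta^{-1}=\zeta^{|\frp|}=\pm\zeta$, and so $c\in\{0,\pm2\}$.

Modulo $\frp$ we have $a_1=-\lambda(1+\zeta)$ and $a_2=\lambda^2\zeta$. Hence $\frp$ divides $a_1^2-(c+2)a_2$. By (\ref{EqnWeil}), this polynomial has degree at most $\deg(\fry)$, so it is zero. As $a_2$ is prime, this forces $a_1=0$. Then $F(\pi)=F(\sqrt{-a_2})$ splits $D$, contrary to (c).
\end{proof}

\begin{cor}\label{CorT}
Let $q$ be odd and let $\cR=\{\frp,\frq\}$, where $\deg(\frp)\geq2$ and $\frq\neq t$. Assume one of the following.
\begin{enumerate}
\item Some $\frr\in\cR$ has even degree, and $\frr(0)$ is a square in $\bF_q$.
\item Both $\frp$ and $\frq$ have odd degree, and $\frp(0)\frq(0)$ is not a square in $\bF_q$.
\end{enumerate}
Then $X^D(K)=\emptyset$ for every quadratic extension $K/F$ in which $t$ ramifies.
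\end{cor}
\begin{proof}
For $\mu\in\bF_q^\times$ and $\frr\in\cR$, the class of $\mu t$ is a square in $\bF_\frr$ if and only if its norm $(-\mu)^{\deg(\frr)}\frr(0)$ is a square in $\bF_q$. Under either assumption, some place of $\cR$ therefore splits in $F(\sqrt{\mu t})$, so this field does not split $D$. Now apply Theorem \ref{ThmCurves} with $\fry=t$.
\end{proof}

\begin{exmp}\label{ExSix}
Corollary \ref{CorT} applies to the six algebras of \cite[Theorem 1.2]{AHKP}:
\[
\begin{array}{c|l|l|l}
q&\frp&\frq&\text{assumption satisfied}\\ \hline
3&t^3+t^2+t+2&t+1&(2),\ \frp(0)\frq(0)=2\\
3&t^4+t^3+2t+1&t^2+1&(1),\ \frq(0)=1\\
3&t^5+2t+1&t+2&(2),\ \frp(0)\frq(0)=2\\
5&t^3+t^2+4t+1&t+2&(2),\ \frp(0)\frq(0)=2\\
5&t^4+2&t^2+t+1&(1),\ \frq(0)=1\\
7&t^3+2&t+3&(2),\ \frp(0)\frq(0)=6
\end{array}
\]
All the quadratic fields $K$ in that theorem are ramified at $t$, so $X^D(K)=\emptyset$ for each of them.
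\end{exmp}

\subsection{Counterexamples for every odd $q$}

Let $q$ be odd. We use the following special cases of Papikian's results on local points \cite[Theorems 3.1, 4.1 and 5.10]{Pap}.
\begin{itemize}
\item[(L1)] The curve $X^D$ has a point over every quadratic extension of $F_\infty$, and over the unramified quadratic extension of $F_\frl$ for every place $\frl\neq\infty$.
\item[(L2)] Let $\frl\notin\cR\cup\{\infty\}$. If there exist $a\in A$ and $c\in\bF_q^\times$ such that $a^2+c\frl$ is a non-square in $F_w$ for all $w\in\cR\cup\{\infty\}$, then $X^D(F_\frl)\neq\emptyset$.
\end{itemize}
We also use a standard count. If $b\neq0$ lies in a finite field of odd order $Q$, then $x^2-b$ is a non-square for exactly $(Q-1)/2$ values of $x$ when $b$ is a square, and for exactly $(Q+1)/2$ values otherwise.

In particular, a monic irreducible quadratic polynomial takes both square and non-square values on $\bF_q$. After an affine change of variable and division by the leading coefficient, which is a square, we obtain a polynomial $\frp$ as in the next theorem. For $q=3$ one may take $\frp=t^2+1$.

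\begin{thm}\label{ThmHasse}
Let $q$ be odd. Let $\frp\in A$ be monic irreducible of degree two, with $\frp(0)$ a square and $\frp(1)$ a non-square in $\bF_q$. Put $\frq=t-1$, and let $D$ be the quaternion algebra with $\cR=\{\frp,\frq\}$. Let $K/F$ be a quadratic extension in which
\begin{itemize}
\item $t$ ramifies and $\infty$ does not split,
\item $\frq$ and all the places of degree two are inert.
\end{itemize}
Then $X^D$ has a point over every completion of $K$, but none over $K$. There are infinitely many such fields $K$.
\end{thm}
\begin{proof}
Corollary \ref{CorT} (1) gives $X^D(K)=\emptyset$. By weak approximation, $K$ can be chosen to ramify also at any given place of degree at least three, so there are infinitely many $K$. In view of (L1), it remains to verify the condition of (L2) for each prime $\frl\neq\frq$ with $\deg(\frl)\neq2$.

Suppose that $\deg(\frl)=1$, and take $a=1$ and $c=-1/\frl(1)$. Then $a^2+c\frl=c\frq$ has odd valuation at $\frq$ and at $\infty$. It is a non-square modulo $\frp$, because its norm from $\bF_\frp$ to $\bF_q$ is $c^2\frp(1)$.

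Suppose that $\deg(\frl)\geq3$. Fix a non-square $c\in\bF_q^\times$, and let $a=a_0+a_1\frq$ with $a_0,a_1\in\bF_q$. For all these $q^2$ choices, $a^2+c\frl$ has leading coefficient $c$, so it is a non-square in $F_\infty$. As $a$ runs through $\bF_\frp$, at least $(q^2-1)/2$ choices give a non-square in $F_\frp$.

We claim that at least $q(q+1)/2$ choices give a non-square in $F_\frq$. If $-c\frl(1)$ is a non-square, this is the count above. Otherwise that count gives $q(q-1)/2$ choices. In addition, for each of the two square roots $a_0$ of $-c\frl(1)$, there are $q-1$ values of $a_1$ for which $\frq$ divides $a^2+c\frl$ exactly once. The claim follows, since $2(q-1)\geq q$.

Finally, $(q^2-1)/2+q(q+1)/2>q^2$, so some $a$ works at both $\frp$ and $\frq$.
\end{proof}

\end{document}
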